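\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sd}{\,\triangle\,}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{Continuum Game of Life: Stable Gliders and Large Range Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moving patterns in RealLife, the continuum limit of the Larger than
Life generalizations of Conway's Game of Life. Such patterns, called gliders or
bugs, have been seen in simulations since the 1990s, but to our knowledge their
existence in the continuum has not been proved. For the disc neighborhood we
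reduce the dynamics near a stationary ring to the motion of two interfaces with
hysteresis and derive a scalar equation for the velocity. We prove that bugs
exist for an open set of rules, compute their speed, and show that they are
exponentially stable, up to rigid motions, under all perturbations of small
area. It follows that the corresponding lattice automata have bugs in every
sufficiently large range, and that these converge to the continuum bug.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The glider of Conway's Game of Life is a finite pattern that travels along a
straight line under a symmetric rule. Similar patterns appear in simulations of
automata with large neighborhoods \cite{Gri94,Eva96,Eva03} and of their
continuous descendants SmoothLife \cite{Raf11} and Lenia \cite{Cha19}. A basic
question is whether this motion survives in the continuum or depends on the grid
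on which it is computed.

In the Larger than Life (LtL) automata of Griffeath and Evans, a site survives
or is born if the number of live sites in its neighborhood lies in a prescribed
interval. Their continuum limit, RealLife, was constructed by Pivato
\cite{Piv07} for a general class of neighborhoods. We take the unit disc $D(x)$
centered at $x$. A measurable set $A\subset\R^2$ of live sites creates the field
$\phi_A(x)=|A\cap D(x)|$, and in one time step it becomes
\begin{equation}\label{rule}
\T(A)=\{x\in A:\ s_-\le\phi_A(x)\le s_+\}\ \cup\
      \{x\notin A:\ b_-\le\phi_A(x)\le b_+\},
\end{equation}
where $0<s_-\le b_-<b_+\le s_+$. Sets that differ by a null set are identified.
A \emph{bug} is a bounded set $B$ of positive area such that $\T^p(B)=B+v$ for
some $p\ge1$ and $v\ne0$.

Evans \cite{Eva96,Eva03} found LtL bugs in many ranges. Their shapes appear to
converge when the thresholds are scaled with the area of the neighborhood, and
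she conjectured a continuum limit. Pivato \cite{Piv07} proved convergence of the
rules, related limits of LtL life forms to RealLife life forms, and constructed
stationary patterns. These results do not produce a moving pattern. To our
knowledge the existence of a bug in planar RealLife has remained open, and so
has the existence of a convergent sequence of LtL bugs. The map \eqref{rule} is
neither monotone nor smooth, so comparison arguments and classical bifurcation
theorems do not apply.

Our approach comes from the work of Berlyand, Potomkin and Rybalko on crawling
cells \cite{BPR16}. They describe a moving cell by its front and back interfaces
and project onto the translation mode to obtain a scalar equation for the
velocity. Nonzero roots require an asymmetry between advancing and receding
interfaces, and Schauder's theorem turns a root into an exact traveling wave. In
\eqref{rule} the gap between the birth and survival thresholds supplies such an
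asymmetry. We also use two standard tools: the Fourier analysis of rings,
familiar from neural fields \cite{OLC07}, and the max--min description of the
play operator of hysteresis theory \cite{Vis94}.

In Section \ref{sec:ring} we find an explicit stable ring and the law of motion
of its two boundaries. In Section \ref{sec:tw} we prove that bugs exist
(Theorem \ref{th:ex}), and in Section \ref{sec:stab} that they are
asymptotically stable (Theorem \ref{th:st}). Finally we deduce the existence and
convergence of LtL bugs (Theorem \ref{th:ltl}). No computer assistance is used.
The square neighborhood of Evans's experiments is not covered.

\section{Stationary Rings and Interface Law with Hysteresis}\label{sec:ring}

We write the thresholds as
\[
s_+=c_1+\tfrac{\eta_1}2,\qquad b_+=c_1-\tfrac{\eta_1}2,\qquad
b_-=c_2+\tfrac{\eta_2}2,\qquad s_-=c_2-\tfrac{\eta_2}2 .
\]
A site whose field lies in one of the two gaps, of widths $\eta_1$ and $\eta_2$,
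keeps its state. Let $\omega=(\cos\alpha,\sin\alpha)$. For a pair
$\xi=(\xi_1,\xi_2)$ of small functions of $\alpha$ put
\[
G(\xi)=\{r\omega:\ r_1+\xi_1(\alpha)<r<r_2+\xi_2(\alpha)\}.
\]
The radii range over a small compact neighborhood of the base point
\begin{equation}\label{base}
r_1=\frac{\sqrt{33}-3}{6}=0.4574\ldots,\qquad r_2=\frac1{\sqrt3}.
\end{equation}
Let $\Phi=\Phi(|x|)$ be the field of the ring $G(0)$, and set $c_j=\Phi(r_j)$
and $m_j=-\Phi'(r_j)$. At the base point $c_1\approx0.376$ and
$c_2\approx0.287$.

The first variation of the field, and the displacement of the level lines caused
by a variation $u$ of the field, are
\[
\E\xi(x)=\sum_{j=1}^2(-1)^jr_j\int_{\{\alpha:\ r_j\omega\in D(x)\}}\xi_j\,d\alpha,
\qquad
\cR u=\Big(\frac{u(r_1\omega)}{m_1},\frac{u(r_2\omega)}{m_2}\Big).
\]
Thus $M=\cR\E$ is the linearization of \eqref{rule} at the ring when
$\eta_1=\eta_2=0$. An infinitesimal translation by $Y\in\R^2$ corresponds to
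$\tau_Y=(Y\cdot\omega,Y\cdot\omega)$, so $\E\tau_Y=-Y\cdot\nabla\Phi$ and
$M\tau_Y=\tau_Y$. Define
\begin{equation}\label{Pi}
\lambda=\frac{r_1m_1}{r_2m_2},\qquad
\Pi\xi=\frac1{\pi(1-\lambda)}\int_0^{2\pi}(\xi_2-\lambda\xi_1)\,\omega\,d\alpha\in\R^2 .
\end{equation}

\begin{proposition}\label{pr:ring}
Near \eqref{base} the function $\Phi$ is nonincreasing, $m_1,m_2>0$,
$0<\lambda<1$, and $(r_1,r_2)\mapsto(c_1,c_2)$ is a local diffeomorphism.
Moreover $\Pi M=\Pi$, $\Pi\tau_Y=Y$, and for some $q<1$
\begin{equation}\label{gap}
\|M^k\xi-\tau_{\Pi\xi}\|_{L^\infty}\le Cq^k\|\xi\|_{L^1},\qquad k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
The part of a circle $|y|=r<1$ that lies in $D(x)$ is an arc of half-angle
$\theta$, where $\cos\theta$ is $(|x|^2+r^2-1)/(2|x|r)$ truncated to $[-1,1]$.
This expression increases with $|x|$, so $\Phi$ is nonincreasing. Let
$\theta_{ij}$ be the half-angle for $|x|=r_i$, $r=r_j$. The identity
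$\E\tau_Y=-Y\cdot\nabla\Phi$ gives
$m_i=2(r_2\sin\theta_{i2}-r_1\sin\theta_{i1})$. At the base point
$r_1^2+r_1=2/3$, and hence
\[
\theta_{11}=\pi,\quad \theta_{12}=\theta_{21}=\frac{5\pi}6,\quad
\theta_{22}=\frac{2\pi}3,\quad m_1=\frac1{\sqrt3},\quad m_2=1-r_1,\quad
\lambda=\frac{r_1}{1-r_1}=0.843\ldots
\]
On the modes $e^{\pm i\nu\alpha}$ the operator $M$ acts by the matrix
\[
(M_\nu)_{ij}=(-1)^j\,\frac{2r_j}{m_i}\,\frac{\sin\nu\theta_{ij}}{\nu},
\]
where the last factor is $\theta_{ij}$ for $\nu=0$. Since $\theta_{11}=\pi$ for
all nearby radii,
$M_1=\left(\begin{smallmatrix}0&1\\-\lambda&1+\lambda\end{smallmatrix}\right)$.
Its eigenvalues are $1$ and $\lambda$. The right and left eigenvectors for $1$
are $(1,1)$ and $(-\lambda,1)$, which gives the identities for $\Pi$.

A real $2\times2$ matrix has spectral radius less than one if $|\det|<1$ and
$|\tr|<1+\det$. At the base point we have, for $\nu\ge2$,
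\[
|\tr M_\nu|\le\frac{1+\lambda}{\nu}<1,\qquad
0\le\det M_\nu\le\frac{4\lambda}{\nu^2}<1,
\]
and
\[
\tr M_0=\frac{4\pi(1+\lambda)}{3\sqrt3}-2\sqrt3\,\pi r_1=-0.52\ldots,\qquad
\det M_0=\frac{\pi^2\lambda}{9}=0.92\ldots
\]
The criterion thus holds for all $\nu\ne1$. It persists for nearby radii because
$M_\nu=O(1/\nu)$ uniformly. This proves \eqref{gap} in $L^2$, and the stated
form follows because $M$ is bounded from $L^1$ to $L^\infty$. Finally, the
Jacobian matrix of $(c_1,c_2)$ is $\mathrm{diag}(m_1,m_2)(M_0-I)$, which is
invertible.
\end{proof}

In particular the ring is stationary when $\eta_1=\eta_2=0$. Let $\cO$ be the
union of the two annuli $||x|-r_j|\le d$. Here $d>0$ is fixed and so small that
the annuli are disjoint, $2r_1+2d<1<r_1+r_2-2d$, and $\Phi'\le-m_j/2$ on the
$j$-th annulus. For a function $u$ on $\cO$, $\|u\|$ is its supremum norm and
$\Lip u$ is the larger of its Lipschitz constants on the two annuli.

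\begin{lemma}\label{le:lin}
Let $0<h\le d$.
\begin{enumerate}
\item[(a)] $\|\E\xi\|\le C\|\xi\|_{L^1}$ and $\Lip\E\xi\le C\|\xi\|_{L^\infty}$.
\item[(b)] If $A$ coincides with $G(0)$ outside the layers $||x|-r_j|\le h$,
then $|\phi_A-\Phi|\le Ch$ in $\R^2$ and $\Lip(\phi_A-\Phi)\le Ch$.
\item[(c)] If $\|\xi\|_{L^\infty},\|\xi'\|_{L^\infty}\le h$, then
$\|\phi_{G(\xi)}-\phi_{G(\xi')}-\E(\xi-\xi')\|\le Ch\|\xi-\xi'\|_{L^\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\cO$ and $|r-r_j|\le d$. If $x$ and the circle $|y|=r$ both belong to
the inner annulus, the circle lies inside $D(x)$. Otherwise it crosses
$\partial D(x)$ transversally, so the ends of its arc in $D(x)$ depend smoothly
on $x$ and $r$. This gives (a), and (b) follows by integration in $r$. For (c),
integrate along rays. Outside a set of angles of measure $Ch$, the segment
$|r-r_j|\le h$ of a ray lies wholly inside or wholly outside $D(x)$, and the
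area element is $(r_j+O(h))\,dr\,d\alpha$.
\end{proof}

Next we describe the motion of the two boundaries. From now on $\eta:=\eta_1$ is
small and $0\le\eta_2\le\eta/2$. Constants $C,c$ do not depend on $\eta_1$ and
$\eta_2$. We use a frame that moves with velocity $Ve_1$, where
$\eta\le V\le7\eta$, and we put $n=\lceil\Lambda\eta^{-1/2}\rceil$ with a
constant $\Lambda$ fixed below. Think of $\Phi+u_k$ as the field at time $t-k$
in this frame, and assume that for $0\le k\le n$
\begin{equation}\label{H}
\|u_k\|\le K\eta,\qquad \Lip u_k\le K\eta,\qquad \|u_k-u_0\|\le K\eta^{3/2}.
\end{equation}
A site that is at $x$ at time $t+1$ was at $x+p_ke_1$ at time $t-k$, where
$p_k=(k+1)V=O(\sqrt\eta)$. For given $j$ and $\alpha$ let $\zeta_k^\pm$ be the
root $\zeta$ of
\begin{equation}\label{level}
(\Phi+u_k)\big((r_j+\zeta)\omega+p_ke_1\big)=c_j\pm\eta_j/2 .
\end{equation}
The left side decreases in $\zeta$ with slope $-m_j+O(|\zeta|+p_k)$. The root is
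therefore unique, and $\zeta_k^+\le\zeta_k^-$. Expanding
$|(r_j+\zeta)\omega+p_ke_1|$ and using \eqref{H}, we find
\begin{equation}\label{exp}
\zeta_k^\pm=(\cR u_0)_j+P(p_k)\mp g_j+O(\eta^{3/2}),\qquad
P(p)=-p\cos\alpha-\frac{p^2\sin^2\alpha}{2r_j},\qquad g_j=\frac{\eta_j}{2m_j}.
\end{equation}
Define
\begin{equation}\label{play}
\xi_j(\alpha)=\max_{0\le k\le n}\ \min\{\zeta_k^+,\zeta_0^-,\dots,\zeta_{k-1}^-\}.
\end{equation}
We also set $\ell=2\sqrt{r_1g_1}$ and $z=-r_1\cos\alpha$. Let $p(\alpha)=z$ if
$0<z<\ell$, and $p(\alpha)=0$ otherwise.

\begin{lemma}\label{le:law}
There is $\Lambda$, independent of $K$, such that the following holds for small
$\eta$. If $\Phi+u_k$ are the fields of an orbit of \eqref{rule} and
$|u_0|\le K\eta$ in $\R^2$, then the pattern at time $t+1$ is $G(\xi)$.
Moreover, there is $C_1=C_1(K)$ such that for all $u_k$ satisfying \eqref{H}:
\begin{enumerate}
\item[(i)] $\zeta_0^+\le\xi_j\le\zeta_0^-$. We have $\xi_j=\zeta_0^+$ if
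$\cos\alpha\ge C_1\sqrt\eta$, and $\xi_j=\zeta_0^-$ if
$\cos\alpha\le-C_1\sqrt\eta$.
\item[(ii)] The maximum in \eqref{play} can be restricted to
$p_k\le C(\sqrt{\eta_j}+\eta^{5/8})$.
\item[(iii)] In the polar zone $Z=\{|\cos\alpha|<C_1\sqrt\eta\}$,
\[
\xi_1=\begin{cases}
\max\{\zeta_k^+:\ |p_k-p(\alpha)|\le\eta^{5/8}\}, & z\le\ell-\eta^{5/8},\\
\min\{\zeta_k^-:\ |p_k-p(\alpha)|\le\eta^{5/8}\}, & z\ge\ell+\eta^{5/8}.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The oscillation of the quadratic $P$ over the points $p_k\le h$ is at least
$ch^2$ when $\eta\ll h\le1$. By \eqref{exp}, the intervals
$[\zeta_k^+,\zeta_k^-]$ with $p_k\le h$ have no common point if
$h=C(\sqrt{\eta_j}+\eta^{5/8})$. Fix $\Lambda$ so that $nV$ exceeds both $h$
and $2\ell$.

Consider a site $(r_j+\zeta)\omega$ with $|\zeta|\le d/2$. Call $k$ decisive if
$\zeta\notin[\zeta_k^+,\zeta_k^-]$. We have just seen that there is a decisive
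$k$ with $p_k\le h$. At nondecisive times the site keeps its state, so its state
at time $t+1$ is set by the smallest decisive $k$. It takes the state of the
inner side of the $j$-th boundary (dead for $j=1$, live for $j=2$) exactly when
$\zeta<\zeta_k^+$ for this $k$. Up to null sets this is the condition
$\zeta<\xi_j$, whether the maximum in \eqref{play} runs over $k\le n$ or over
$p_k\le h$. Sites farther than $d/2$ from both circles have fields away from the
gaps and take the same state as in $G(0)$. This proves the first assertion and
(ii).

The inequalities in (i) are immediate. Let $C_1$ be large. If
$\cos\alpha\ge C_1\sqrt\eta$, then $P'\le-C_1\sqrt\eta$. Hence
$\zeta_k^+\le\zeta_0^+$ for all $k$, and $\xi_j=\zeta_0^+$. If
$\cos\alpha\le-C_1\sqrt\eta$, then $P'\ge\frac12C_1\sqrt\eta$ on $[0,p_n]$.
Hence $\zeta_k^-\ge\zeta_0^-$ for all $k$, and $\zeta_n^+\ge\zeta_0^-$. The term
$k=n$ in \eqref{play} then equals $\zeta_0^-$.

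For (iii), within the error in \eqref{exp} we may take
$P(p)=(z^2-(p-z)^2)/(2r_1)$. Note that $2g_1=\ell^2/(2r_1)$. Let first
$z\le\ell-\eta^{5/8}$. Since $P(p(\alpha))-P(p)\ge(p-p(\alpha))^2/(2r_1)$ for
$p\ge0$, the largest $\zeta_k^+$ has $|p_k-p(\alpha)|\le\eta^{5/8}$. For this
$k$ and all $i<k$,
\[
\zeta_i^--\zeta_k^+\ge\frac{\ell^2-p(\alpha)^2}{2r_1}-C\eta^{5/4}
\ge c\eta^{9/8}>0 .
\]
So the $k$-th term of \eqref{play} equals $\zeta_k^+$ and is the largest term.

Now let $z\ge\ell+\eta^{5/8}$, and let $\xi^\circ$ be the minimum in (iii).
Terms with $p_k>\eta^{5/8}$ do not exceed $\xi^\circ$. The other terms do not
either, because for them $P=O(\eta^{9/8})$ while $g_1\ge c\eta$. Let $k$ be the
last index with $p_k\le\ell+\eta^{5/8}$. Since $P(p)\ge p^2/(2r_1)$ on $[0,z]$,
we get $\zeta_k^+>\zeta_0^-$, and $\zeta_i^->\zeta_0^-$ whenever
$\eta^{5/8}<p_i\le p_k$. The $k$-th term therefore equals $\xi^\circ$.
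\end{proof}

\section{Traveling wave solutions}\label{sec:tw}

We look for a set with $\T(B)=B+Ve_1$, so that all $u_k$ coincide. By Lemma
\ref{le:law}(i), each boundary follows one level line of the field where it
advances and another where it recedes. Put $\mathbf e=\tau_{e_1}$ and
$\mathbf g=(g_1,g_2)\sign\cos\alpha$. To leading order $u=\E\xi$, and
\eqref{exp} becomes
\[
\xi=M\xi-V\mathbf e-\mathbf g\,\sign V .
\]
Applying $\Pi$ eliminates $\xi$ and leaves the equation for the velocity,
\begin{equation}\label{vel}
(1-\lambda)V=\frac4\pi(\lambda g_1-g_2)\,\sign V .
\end{equation}
The root $V=0$ corresponds to the stationary ring. If $\lambda g_1>g_2$, there
are two further roots $\pm V_*$, where
\begin{equation}\label{Vstar}
V_*=\frac{4(\lambda g_1-g_2)}{\pi(1-\lambda)}
   =\frac2\pi\,\frac{r_1\eta_1-r_2\eta_2}{r_2m_2-r_1m_1}.
\end{equation}
At the base point $V_*\approx5.92\,\eta_1-7.48\,\eta_2$, so
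$2\eta<V_*<6\eta$ for nearby radii. The signs have a simple meaning. The outer
gap acts as friction. The inner gap makes the hole lag behind, which shifts mass
to the front and drives the motion.

\begin{theorem}\label{th:ex}
There are a neighborhood $\mathcal U\subset\R^2$ of the base value of
$(c_1,c_2)$ and $\eta_*>0$ with the following property. If
$(c_1,c_2)\in\mathcal U$, $0<\eta_1<\eta_*$ and $0\le\eta_2\le\eta_1/2$, then
\eqref{rule} has a bug $B=G(\xi_B)$ with
\[
\T(B)=B+Ve_1,\qquad V=V_*+O(\eta_1^{3/2})>0 .
\]
It is symmetric about the $x_1$-axis, and $\xi_B$ is Lipschitz with
$\|\xi_B\|_{L^\infty}\le C\eta_1$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:ring}, each $(c_1,c_2)\in\mathcal U$ comes from a ring.
Let $X$ be the space of continuous functions on $\cO$ that are even in $x_2$,
and let $X_0=\{u\in X:\Pi\cR u=0\}$.

\emph{Step 1: the linear problem.} The operator
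\[
J(u,V)=u-\E\cR u+V\E\mathbf e
\]
is invertible from $X_0\times\R$ to $X$. Indeed, applying $\cR$ to $J(u,V)=F$
gives $(I-M)\cR u+V\mathbf e=\cR F$. Hence $Ve_1=\Pi\cR F$. Then $\cR u$ is
determined, because $I-M$ is invertible on $\ker\Pi$ by \eqref{gap}. Finally
$u=F+\E(\cR u-V\mathbf e)$. By Lemma \ref{le:lin}(a),
\begin{equation}\label{inv}
|V|+\|u\|+\Lip(u-F)\le C\|F\| .
\end{equation}
The velocity component of $J^{-1}(-\E\mathbf g)$ is $V_*$. Denote the other
component by $u_*$. Then $\|u_*\|+\Lip u_*\le C\eta$.

\emph{Step 2: the fixed point.} For a large constant $L$ consider the compact
convex set
\[
\mathcal C=\{(u,V)\in X_0\times\R:\ \|u-u_*\|+|V-V_*|\le\eta^{5/4},\
\Lip u\le L\eta\}.
\]
Given $(u,V)\in\mathcal C$, define $\xi$ by \eqref{play} with all $u_k=u$. It is
even, Lipschitz, and depends continuously on $(u,V)$. By Lemma \ref{le:law}(i)
and \eqref{level}, $\|\xi\|_{L^\infty}\le C\eta$ with $C$ independent of $L$.
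Put
\[
N(u,V)=\phi_{G(\xi)}-\Phi-\E(\cR u-V\mathbf e-\mathbf g).
\]
By \eqref{exp} and Lemma \ref{le:law}(i), the difference
$\xi-(\cR u-V\mathbf e-\mathbf g)$ is $O(\eta^{3/2})$ outside $Z$. It is
$O(\eta)$ in $Z$, which has measure $O(\sqrt\eta)$. Lemma \ref{le:lin} now gives
\[
\|N\|\le C_L\eta^{3/2},\qquad \Lip N\le C\eta,
\]
where only $C_L$ depends on $L$. Choose first $L$ large and then $\eta_*$ small.
By \eqref{inv}, the continuous map $(u,V)\mapsto(u_*,V_*)+J^{-1}N(u,V)$ sends
$\mathcal C$ into itself, and Schauder's theorem provides a fixed point. At this
point $V=V_*+O(\eta^{3/2})$, and $B=G(\xi)$ satisfies $\phi_B=\Phi+u$ on $\cO$.

It remains to check that $\T(B)=B+Ve_1$. Far from the two circles both sides
agree with the ring, since $|\phi_B-\Phi|\le C\eta$. Near them, by the proof of
Lemma \ref{le:law}, the state of $x$ in $B$ is set by the first term of the
sequence $\phi_B(x+kVe_1)$, $k\ge1$, that lies outside the gap. If this is the
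term $k=1$, it also sets the state of $x+Ve_1$ in $\T(B)$. Otherwise $x+Ve_1$
keeps its state from $B$, which is set by the same later term. In both cases
$x\in B$ if and only if $x+Ve_1\in\T(B)$.
\end{proof}

\section{Stability of traveling waves}\label{sec:stab}

Every rigid motion of a bug orbit is again a bug orbit, so stability must be
understood up to a change of position and direction. The direction is the
delicate part. By Lemma \ref{le:law}(iii), the hole has two nearly straight
sides of length $\ell$, which record the transverse position of the pattern over
the last $\ell/V\asymp\eta^{-1/2}$ steps. We show that this memory averages the
transverse velocity with positive weights.

\begin{theorem}\label{th:st}
There is $\varkappa>0$ such that, after decreasing $\eta_*$, the following holds
for every rule in Theorem \ref{th:ex} with $\eta_2\le\varkappa\eta_1$. There are
$\delta_*,\gamma,C'>0$, depending on the rule, such that for every measurable
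$A$ with $\delta=|A\sd B|\le\delta_*$ there is a rigid motion $Q$, within
$C'\delta$ of the identity, for which
\[
|\T^t(A)\sd Q(B+tVe_1)|\le C'\delta e^{-\gamma t},\qquad t\ge0 .
\]
If $A$ is symmetric about the $x_1$-axis, then $Q$ is a translation along this
axis.
\end{theorem}

These rules contain an open subset of the four-dimensional space of thresholds.

\begin{proof}
Constants $C'$ may depend on the rule.

\emph{Step 1: reduction to one block of time.} If $|A\sd B|\le\eta$, then
$|\phi_A-\phi_B|\le\eta$. Hence $\T(A)$ coincides with a translate of the ring
outside layers of width $C_*\eta$, for a fixed large $C_*$. Call such patterns
\emph{confined}. By Lemma \ref{le:lin}(b), the field of a confined pattern $A'$
has radial slope bounded away from zero near both circles. The set where it is
within $\varepsilon$ of a threshold thus has area at most $C\varepsilon$. Since
$|\phi_A-\phi_{A'}|\le|A\sd A'|$, it follows that
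\begin{equation}\label{lip}
|\T(A)\sd\T(A')|\le C|A\sd A'|
\end{equation}
whenever $A'$ is confined and $|A\sd A'|$ is small.

Work in the frame of the orbit of $B$. When the pattern at time $t$ has the form
$G(\xi_B+w_t)$, put
\[
W_t=\max_{t-n\le s\le t}\|w_s\|_{L^\infty}.
\]
By \eqref{lip} and Lemma \ref{le:law}, the patterns have this form for
$n+2\le t\le2n+2$, and $W_{2n+2}\le C'\delta$. We shift the time origin and
prove the following claim.

\emph{There is an integer $T$ such that, if $W_0\le\delta$ and $\delta$ is small
enough, then $W_t\le C'\delta$ for $t\le Tn$. Moreover $W_{Tn}\le\delta/2$ in
the frame of another bug orbit, whose position and direction at time $Tn$ differ
from the old ones by at most $C'\delta$.}

Iterating the claim gives the estimate of the theorem, since the corrections are
geometrically summable and $\partial B$ is Lipschitz. If $A$ is symmetric, the
centroid of $Q(B+tVe_1)$ approaches the axis. Then $Q$ preserves the axis, and
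being close to the identity it is a translation along it.

Below, $C_T$ depends on $T$ but not on $\eta$. We take $\delta$ so small,
depending on $\eta$ and $T$, that all deviations stay below $\eta^2$. Then
\eqref{H} holds with a fixed $K$, and terms quadratic in $\delta$ are
negligible.

\emph{Step 2: the translation modes.} Compare the roots of \eqref{level} for the
given orbit with those for the bug. By Lemma \ref{le:lin}(a),(c), their
difference is
\begin{equation}\label{diff}
(Mw_{t-k})_j(\alpha)+O(p_kW_t).
\end{equation}
A max--min expression is monotone and commutes with adding constants. Therefore
$w_{t+1,j}(\alpha)$ lies between the least and the greatest of the numbers
\eqref{diff}, taken over the indices $k$ that Lemma \ref{le:law} retains. Write
$w_{t+1}=Mw_t+f_t$. Then
\begin{equation}\label{f}
|f_t|\le C\eta W_t\ \text{ outside }Z,\qquad |f_t|\le CW_t\ \text{ in }Z,\qquad
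\|f_t\|_{L^1}\le C\sqrt\eta\,W_t ,
\end{equation}
and
$\|w_{t+1}\|_{L^\infty}\le\max_{k\le n}\|Mw_{t-k}\|_{L^\infty}+C\sqrt\eta\,W_t$.
Since $Mw_t=M^{t+1}w_0+\sum_{s<t}M^{t-s}f_s$, estimate \eqref{gap} gives
\[
W_{t+1}\le C\delta+C\sqrt\eta\sum_{s\le t}W_s,\qquad\text{so}\qquad
W_t\le Ce^{Ct/n}\delta .
\]
Let $Y_t=\Pi w_t=(X_t,y_t)$, so that $Y_{t+1}-Y_t=\Pi f_t$. Using \eqref{gap}
and \eqref{f} again, together with $|\cos\alpha|\le C_1\sqrt\eta$ in $Z$, we
obtain for $0\le t\le Tn$
\begin{equation}\label{slow}
|X_{t+1}-X_t|\le C_T\eta\delta,\qquad |y_{t+1}-y_t|\le C_T\sqrt\eta\,\delta,
\end{equation}
and for $n\le t\le Tn$
\begin{equation}\label{slave}
Mw_t=\tau_{Y_t}+O(C_T\sqrt\eta\,\delta).
\end{equation}
For $t\le2n$ the constants in \eqref{slow} do not depend on $T$.

\emph{Step 3: the direction.} Interpolate $y_t$ linearly, put
$\epsilon=\sqrt\varkappa+\eta^{1/8}$, and let $2n\le t\le Tn$. By \eqref{slave},
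both components of $Mw_{t-k}$ equal $y_{t-k}\sin\alpha+O(C_T\sqrt\eta\,\delta)$
in $Z$. Lemma \ref{le:law}(ii),(iii) and \eqref{slow} therefore give, in $Z$,
\[
f_{t,2}=O(C_T\epsilon\delta),\qquad
f_{t,1}=\big(y_{t-p(\alpha)/V}-y_t\big)\sin\alpha+O(C_T\epsilon\delta).
\]
The second formula holds outside a set of angles of measure $C\eta^{5/8}$, on
which we use \eqref{f}. Insert these expressions into \eqref{Pi}. The two poles
contribute equally, and
\[
y_{t+1}-y_t=\frac{2\lambda}{\pi(1-\lambda)r_1}\int_0^\ell(y_t-y_{t-z/V})\,dz
+O(C_T\epsilon\sqrt\eta\,\delta).
\]
Let $\kappa=\ell/V$, so that $cn\le\kappa\le n$. The integral equals
$\frac{\ell^2}{2V}\int_0^12(1-\sigma)\,\dot y(t-\kappa\sigma)\,d\sigma$. By
Theorem \ref{th:ex} and \eqref{Vstar}, the resulting coefficient is
\[
\frac{\lambda\ell^2}{\pi(1-\lambda)r_1V}=\frac{4\lambda g_1}{\pi(1-\lambda)V}
=1+O(\epsilon).
\]
Hence, for almost all $t\in[2n,Tn]$,
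\begin{equation}\label{renew}
\dot y(t)=\int_0^12(1-\sigma)\,\dot y(t-\kappa\sigma)\,d\sigma
+O(C_T\epsilon\sqrt\eta\,\delta).
\end{equation}

This is a renewal equation with the probability density $2(1-\sigma)$. Measure
time in units of $\kappa$. Iterating \eqref{renew} expresses each value of
$\dot y$ on an interval $[a,a+1]$ as an average of its values on $[a-1,a]$, up
to a bounded multiple of the error term. The averaging density is at least $1/8$
on $[a-\frac14,a]$. Indeed, from $[a,a+\frac12]$ a single backward step lands
there with density at least $1/2$, and from $[a+\frac12,a+1]$ the first step
lands in $[a,a+\frac12]$ with probability at least $1/4$. Up to the error, the
range of $\dot y$ on each unit interval thus lies in its range on the preceding
one and is shorter by a factor $31/32$. Since $|\dot y|\le C\sqrt\eta\,\delta$
for $t\le2n$, there is a number $\vartheta$ with
$|\vartheta|\le C_T\delta/\sqrt\eta$ such that
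\begin{equation}\label{dir}
|\dot y(t)-V\vartheta|\le(Ce^{-cT}+C_T\epsilon)\sqrt\eta\,\delta,
\qquad (T-3)n\le t\le Tn .
\end{equation}

\emph{Step 4: the new orbit.} Take the orbit of the bug rotated through the
angle $\vartheta$, with its reference point at $Y_{Tn}$ at time $Tn$. In the old
frame this point is at
\[
Y'_t=Y_{Tn}+(t-Tn)V(\cos\vartheta-1,\sin\vartheta).
\]
By \eqref{slow} and \eqref{dir},
$|Y_t-Y'_t|\le(Ce^{-cT}+C_T\epsilon)\delta$ for $(T-3)n\le t\le Tn$. Since
$\Phi$ is radial and $\Lip(\phi_B-\Phi)\le C\eta$, the field of the new orbit
near the two circles is
\[
\phi_B-Y_t'\cdot\nabla\Phi+O(\eta|\vartheta|+\eta|Y_t'|+|Y_t'|^2)
=\phi_B-Y_t'\cdot\nabla\Phi+O(C_T\sqrt\eta\,\delta).
\]
On the other hand $w_t=Mw_{t-1}+f_{t-1}$. By Lemma \ref{le:lin} and
\eqref{f}--\eqref{slave}, the field of the given orbit is
$\phi_B-Y_t\cdot\nabla\Phi+O(C_T\sqrt\eta\,\delta)$. The two fields thus differ
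by at most $(Ce^{-cT}+C_T\epsilon)\delta$ during the last $3n$ steps. Lemma
\ref{le:law}, applied in the new frame, gives
\[
W_{Tn}\le(Ce^{-cT}+C_T\epsilon)\delta
\]
with larger constants. Choose $T$ so that $Ce^{-cT}\le1/4$, and then $\varkappa$
and $\eta_*$ so that $C_T\epsilon\le1/4$. This proves the claim.
\end{proof}

\section{Large range limit of Larger than Life}

The LtL automaton $\T_\rho$ of range $\rho$ acts on the lattice
$\rho^{-1}\mathbb Z^2$. Each site counts the live sites in its closed unit disc.
A live site survives if the count lies in $[\rho^2s_-,\rho^2s_+]$, and a dead
site is born if it lies in $[\rho^2b_-,\rho^2b_+]$. We identify a configuration
with the union of the squares of side $1/\rho$ centered at its live sites.

\begin{theorem}\label{th:ltl}
Fix a rule as in Theorem \ref{th:st}. For every sufficiently large $\rho$ there
are a finite configuration $B_\rho$ and an integer $p\ge1$ such that
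\[
\T_\rho^{\,p}(B_\rho)=B_\rho+pV_\rho e_1,\qquad |V_\rho-V|\le C'/\rho .
\]
Each configuration $\T_\rho^t(B_\rho)$ differs from a translate of $B$ by a set
of area at most $C'/\rho$.
\end{theorem}

\begin{proof}
For a lattice configuration $A$, the count at a site divided by $\rho^2$ differs
from $\phi_A$ by $O(1/\rho)$ on the square of that site. Arguing as for
\eqref{lip}, we find that $\T_\rho(A)$ is confined when $A$ is close to a
translate of $B$, and that
\begin{equation}\label{lat}
|\T_\rho(A)\sd\T(A')|\le C\big(|A\sd A'|+1/\rho\big)
\end{equation}
for confined $A'$ close to $A$.

Let $A$ be a lattice configuration, symmetric about the $x_1$-axis, with
$|A\sd(B+ae_1)|\le\delta$, where $\delta$ is small and $\delta\ge1/\rho$. Then
$A^1=\T_\rho(A)$ is symmetric and confined, and it is within $C\delta$ of
$B+(a+V)e_1$. By Theorem \ref{th:st} its RealLife orbit stays confined, and
there is $N$, independent of $\delta$ and $\rho$, such that
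\[
|\T^N(A^1)\sd(B+a'e_1)|\le\delta/2,\qquad a'=a+(N+1)V+O(\delta).
\]
By \eqref{lat}, $|\T_\rho^N(A^1)\sd\T^N(A^1)|\le C_N/\rho$. Take
$\delta=C''/\rho$, where $C''\ge2C_N$ is so large that the lattice points of $B$
form a configuration within $\delta$ of $B$. Then $\T_\rho^{N+1}(A)$ satisfies
the same assumption as $A$, with $a'$ in place of $a$.

By induction, the orbit of the discretized bug stays confined and within
$C'/\rho$ of translates of $B$, and its mean velocity is $(V+O(1/\rho))e_1$.
Confined configurations have bounded diameter, so there are finitely many of
them up to lattice translations. Hence some configuration of the orbit reappears
shifted. The shift per step equals the mean velocity, which is nonzero for large
$\rho$.
\end{proof}

\begin{remark}
The bugs constructed here are slow, and their rules have narrow gaps. The
theorems do not cover the particular fast bugs in the experiments of
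\cite{Eva03}, or the smooth rules of \cite{Raf11,Cha19}. For the square
neighborhood we know of no explicit stable ring to replace Proposition
\ref{pr:ring}, and that case remains open.
\end{remark}

\begin{thebibliography}{9}
\bibitem{Gri94} D. Griffeath, Self-organization of random cellular automata:
four snapshots, in: Probability and Phase Transition, Kluwer, 1994, pp. 49--67.
\bibitem{Eva96} K.M. Evans, Larger than Life: it's so nonlinear, Ph.D. thesis,
University of Wisconsin--Madison, 1996.
\bibitem{Eva03} K.M. Evans, Larger than Life: threshold-range scaling of Life's
coherent structures, Physica D 183 (2003) 45--67.
\bibitem{Raf11} S. Rafler, Generalization of Conway's ``Game of Life'' to a
continuous domain -- SmoothLife, arXiv:1111.1567.
\bibitem{Cha19} B.W.-C. Chan, Lenia: biology of artificial life, Complex Systems
28 (2019) 251--286.
\bibitem{Piv07} M. Pivato, RealLife: the continuum limit of Larger than Life
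cellular automata, Theoret. Comput. Sci. 372 (2007) 46--68.
\bibitem{BPR16} L. Berlyand, M. Potomkin, V. Rybalko, Phase-field model of cell
motility: traveling waves and sharp interface limit, arXiv:1604.02749.
\bibitem{OLC07} M.R. Owen, C.R. Laing, S. Coombes, Bumps and rings in a
two-dimensional neural field: splitting and rotational instabilities, New J.
Phys. 9 (2007) 378.
\bibitem{Vis94} A. Visintin, Differential Models of Hysteresis, Springer, 1994.
\end{thebibliography}
\end{document}
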